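\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\acal}{\mathcal A}
\newcommand{\pcal}{\mathcal P}
\newcommand{\I}{\operatorname{I}}

\title{A short construction of a tall space with a small bottom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Juh\'asz, Shelah, Soukup and
Szentmikl\'ossy that $\kappa^{<\kappa}=\kappa$ implies the existence of a
locally compact scattered space of height $\kappa^+$ with $\kappa$ isolated
points. The space is obtained from the sets closed under a single set mapping
on $\kappa$, and no amalgamation is needed. We also include the deduction of
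their ZFC example of height $\omega_2$ with $\omega_1$ isolated points.
\end{abstract}

\maketitle

\section{Introduction}

All spaces in this note are Hausdorff, and $\kappa$ is an infinite cardinal.
Write $X'$ for the set of non-isolated points of a space $X$. The
Cantor--Bendixson derivatives of $X$ are the closed sets $X^{(0)}=X$ and
$X^{(\alpha)}=\bigcap_{\eta<\alpha}(X^{(\eta)})'$ for $\alpha>0$, and its levels
are $\I_\alpha(X)=X^{(\alpha)}\setminus X^{(\alpha+1)}$. For open
$U\subseteq X$ we have $U^{(\alpha)}=U\cap X^{(\alpha)}$. The space $X$ is
\emph{scattered} if $Y'\ne Y$ whenever $\emptyset\ne Y\subseteq X$, and then its
\emph{height} is the index of its first empty level. We abbreviate ``locally
compact scattered'' to LCS.

How tall can an LCS space with few isolated points be? Juh\'asz and Weiss
\cite{JW} reached every height below $\omega_2$ with all levels countable.
Whether height $\omega_2$ can be reached in this way is undecidable even if CH
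fails, by results of Just \cite{Ju} and of Baumgartner and Shelah \cite{BS}.
Juh\'asz asked if ZFC at least provides an LCS space of height $\omega_2$ with
$\omega_1$ isolated points. Juh\'asz, Shelah, Soukup and Szentmikl\'ossy
\cite{JSSS} showed that it does. The hard case is that of CH, and it is covered
by their main theorem \cite[theorem 2.19]{JSSS}: if $\kappa^{<\kappa}=\kappa$,
then some LCS space of height $\kappa^+$ has just $\kappa$ isolated points.

Their proof, the only earlier one known to us, goes through nine lemmas. For
each $\gamma<\kappa^+$ it takes a tree-like family of intervals and enlarges it
by all its truncations. It shows that the resulting families have small traces
on the ordinals below $\kappa$ and that any two of them first differ at a
successor ordinal. The families are then recoded into a coherent system and
amalgamated, and the isolated points of the amalgam are located and counted.

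In section \ref{sc:main} we prove the same theorem from two short lemmas. We
define one family of subsets of $\kappa$, which is well-founded and closed
under intersections by its very definition. It remains only to find long chains
in it. This is done one chain at a time, and two chains never have to be
compared. We then pass to a Stone space in which the points of $\kappa$ give a
dense set, so that the bound on the number of isolated points is automatic.

Several ingredients are borrowed. The use of well-founded families closed under
intersections for this problem comes from \cite{JSSS}. So does the idea of
letting a point code a piece of structure of size less than $\kappa$
\cite[definition 2.8]{JSSS}, which lies behind formula \eqref{eq:x} below. The
scatteredness argument in lemma \ref{lm:space} is a form of the fact that
well-generated Boolean algebras are superatomic, see Bonnet and Rubin
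\cite[proposition 2.7]{BR} and also \cite[lemma 2.2]{JSSS}. That long chains of
clopen sets force large height is folklore; compare \cite[theorem 3.1]{BBK}.
Lemma \ref{lm:family} ends with the classical argument that the intersection of
two well-orderings is a well-quasi-ordering and hence has no infinite descending
sequence of initial segments, cf.\ Higman \cite{Hi}. Finally, theorem
\ref{tm:easy}, which is needed only for the easy case of the ZFC result, is
taken from \cite{JSSS} together with its method of proof. We prove all that we
use from these sources.

Our argument does not settle the problems posed in \cite{JSSS}. The third of
them asks for a ZFC example of height $\omega_3$ with $\omega_2$ isolated
points. By lemma \ref{lm:space}, it would be solved by a positive answer to the
following question (see definition \ref{df:tall}).

\begin{problem}
Does ZFC prove that there is a tall family on $\omega_2$?
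\end{problem}

\section{A space of height $\kappa^+$ with $\kappa$ isolated points}
\label{sc:main}

We shall use two elementary facts about a compact scattered space $K$.

\begin{itemize}
\item[(A)] If $\lambda>0$ and $K^{(\alpha)}\ne\emptyset$ for all
$\alpha<\lambda$, then $K\setminus K^{(\lambda)}$ is an LCS space of height
$\lambda$ with the same isolated points as $K$.
\item[(B)] If $D\subseteq K$ is closed and non-empty, and $D\cap K^{(\eta)}$ is
infinite for all $\eta<\alpha$, then $D\cap K^{(\alpha)}\ne\emptyset$.
\end{itemize}

Indeed, the subspace in (A) is open, so its levels are the non-empty sets
$\I_\alpha(K)$ for $\alpha<\lambda$. In (B), each $D\cap K^{(\eta)}$ has an
accumulation point, so the compact sets $D\cap K^{(\eta+1)}$, $\eta<\alpha$, are
non-empty, and they form a decreasing sequence.

\begin{definition}\label{df:tall}
We call $\acal\subseteq\pcal(\kappa)$ a \emph{tall family on $\kappa$} if
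\begin{itemize}
\item[(i)] $A\cap B\in\acal$ for all $A,B\in\acal$;
\item[(ii)] $\acal$ contains no infinite strictly $\subseteq$-decreasing
sequence;
\item[(iii)] $\acal$ contains strictly $\subseteq$-increasing sequences of all
lengths $\gamma<\kappa^+$.
\end{itemize}
\end{definition}

The first lemma takes care of the topology.

\begin{lemma}\label{lm:space}
If there is a tall family on $\kappa$, then there is an LCS space of height
$\kappa^+$ with exactly $\kappa$ isolated points.
\end{lemma}

\begin{proof}
Let $\acal$ be tall. We may assume that $\kappa\in\acal$, as adding this set
preserves (i)--(iii). Let $K$ be the Stone space of the subalgebra of
$\pcal(\kappa)$ generated by $\acal$. For $B$ in this algebra, $[B]$ denotes the
clopen set of ultrafilters containing $B$. By (A), it suffices to prove the
following three statements.

\smallskip
\emph{$K$ is scattered.} Let $\emptyset\ne Y\subseteq K$. By (ii) there is a
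minimal $A\in\acal$ such that $[A]$ meets $Y$. For $u\in[A]\cap Y$ and
$B\in\acal$, condition (i) and minimality give
\[
B\in u\iff A\cap B\in u\iff A\subseteq B .
\]
An ultrafilter is determined by the generators it contains, so $[A]\cap Y$
consists of a single point, which is therefore isolated in $Y$.

\smallskip
\emph{$K^{(\alpha)}\ne\emptyset$ for all $\alpha<\kappa^+$.} The ordinal power
$\omega^\alpha$ is less than $\kappa^+$. So, by (iii), it is enough to show that
for every strictly increasing sequence
$\langle A_\beta:\beta\le\omega^\alpha\rangle$ in $\acal$ the non-empty set
$D=[A_{\omega^\alpha}\setminus A_0]$ meets $K^{(\alpha)}$. We use induction on
$\alpha$. For each $\eta<\alpha$ the sets
\[
[A_{\omega^\eta\cdot(n+1)}\setminus A_{\omega^\eta\cdot n}]\qquad(n<\omega)
\]
are pairwise disjoint subsets of $D$, and all of them meet $K^{(\eta)}$ by the
inductive hypothesis. Now (B) applies.

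\smallskip
\emph{$K$ has exactly $\kappa$ isolated points.} The ultrafilters
$\{B:x\in B\}$, for $x\in\kappa$, form a dense subset of $K$, so every isolated
point is among them. On the other hand, the successive differences of a strictly
increasing $\kappa$-sequence in $\acal$ give $\kappa$ disjoint non-empty open
sets, and each of these contains an isolated point.
\end{proof}

The second lemma is the construction.

\begin{lemma}\label{lm:family}
If $\kappa^{<\kappa}=\kappa$, then there is a tall family on $\kappa$.
\end{lemma}

\begin{proof}
Fix a map $F:\kappa\to[\kappa]^{<\kappa}$ under which every member of
$[\kappa]^{<\kappa}$ has $\kappa$ preimages. Call $A\subseteq\kappa$
\emph{$F$-closed} if $F(x)\subseteq A$ for all $x\in A$. Let $\acal$ consist of
those $F$-closed sets that have no infinite strictly decreasing sequence of
$F$-closed subsets. Then (ii) is immediate, and so is (i), because an
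intersection of $F$-closed sets is $F$-closed.

To prove (iii), let $\kappa\le\gamma<\kappa^+$ and let $\prec$ be a
well-ordering of $\kappa$ of type $\gamma$. By recursion along the usual
ordering $<$ of $\kappa$, choose distinct points $x_\xi\in\kappa$ for
$\xi<\kappa$ such that
\begin{equation}\label{eq:x}
F(x_\xi)=\{x_\eta:\eta<\xi\text{ and }\eta\prec\xi\}.
\end{equation}
This is possible since the set on the right has size less than $\kappa$, and
fewer than $\kappa$ of its preimages have been used before stage $\xi$. The sets
\[
A_\zeta=\{x_\xi:\xi\prec\zeta\}\qquad(\zeta\in\kappa)
\]
are $F$-closed by \eqref{eq:x}, and they form a chain of type $\gamma$. We check
that they belong to $\acal$.

Suppose that $A_\zeta\supseteq C_0\supsetneq C_1\supsetneq\cdots$ with every
$C_n$ being $F$-closed, and pick $x_{\xi_n}\in C_n\setminus C_{n+1}$. The
ordinals $\xi_n$ are distinct, so they have an infinite $<$-increasing
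subsequence. This subsequence cannot be $\prec$-decreasing, hence there are
$m<n$ with $\xi_m<\xi_n$ and $\xi_m\prec\xi_n$. But then
\[
x_{\xi_m}\in F(x_{\xi_n})\subseteq C_n\subseteq C_{m+1},
\]
contrary to the choice of $x_{\xi_m}$.
\end{proof}

Lemmas \ref{lm:space} and \ref{lm:family} together prove the main theorem.

\begin{theorem}[{\cite[theorem 2.19]{JSSS}}]\label{tm:main}
Every infinite cardinal $\kappa$ with $\kappa^{<\kappa}=\kappa$ is the number of
isolated points of some LCS space of height $\kappa^+$. \qed
\end{theorem}

\begin{remark}
The same proof works if only $2^{<\kappa}=\kappa$, and so also for singular
strong limit cardinals. For each well-ordering $\prec$ of $\kappa$, define by
recursion on $\xi<\kappa$ the pairs
\[
x^\prec_\xi=\bigl\langle\xi,\{x^\prec_\eta:\eta<\xi\text{ and }
\eta\prec\xi\}\bigr\rangle .
\]
Let $S$ be the set of all these pairs, and let $F(x)$ be the second coordinate
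of $x\in S$. Then \eqref{eq:x} holds by definition. As $x^\prec_\xi$ depends
only on $\xi$ and the restriction of $\prec$ to $\xi+1$, we have
$\kappa\le|S|\le2^{<\kappa}=\kappa$. So $S$ can replace $\kappa$ as the
underlying set in lemma \ref{lm:family}.
\end{remark}

To obtain the ZFC result we still have to deal with the case in which CH fails.
Here we follow the almost disjoint gluing argument of
\cite[theorem 2.20]{JSSS}.

\begin{theorem}\label{tm:easy}
If $0<\alpha<(2^\omega)^+$, then some LCS space of height $\alpha$ has exactly
$\omega$ isolated points.
\end{theorem}

\begin{proof}
By (A), it suffices to construct, by recursion on $\alpha<(2^\omega)^+$, compact
scattered spaces $K_\alpha$ with $|\I_0(K_\alpha)|=\omega$ and
$K_\alpha^{(\alpha)}\ne\emptyset$. Let $K_0=\omega+1$.

For $\alpha>0$, as $|\alpha\times\omega|\le2^\omega$, there are infinite sets
$a_{\eta,n}\subseteq\omega$, for $\eta<\alpha$ and $n<\omega$, with pairwise
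finite intersections. Take a copy $K_{\eta,n}$ of $K_\eta$ whose set of isolated
points is $a_{\eta,n}$ and whose remaining points belong to no other copy. Let
$L$ be the union of the copies, a set being open if its trace on each copy is
open. Two copies share only finitely many points, all isolated in both, so each
copy is a clopen subspace of $L$. Thus $L$ is an LCS space with $\omega$
isolated points. Let $K_\alpha$ be its one-point compactification.

For $\eta<\alpha$, the set $K_\alpha^{(\eta)}$ is infinite. This is clear for
$\eta=0$, and for $\eta>0$ it includes the pairwise disjoint non-empty sets
$K_{\eta,n}^{(\eta)}$, $n<\omega$. Hence $K_\alpha^{(\alpha)}\ne\emptyset$ by
(B).
\end{proof}

\begin{corollary}[{\cite[corollary 2.21]{JSSS}}]
In ZFC, some LCS space of height $\omega_2$ has exactly $\omega_1$ isolated
points.
\end{corollary}

\begin{proof}
Under CH we have $\omega_1^{<\omega_1}=\omega_1$, and theorem \ref{tm:main}
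applies. Otherwise $\omega_2<(2^\omega)^+$, and we take the topological sum of a
discrete space of size $\omega_1$ and the space given by theorem \ref{tm:easy}
for $\alpha=\omega_2$.
\end{proof}

\end{document}
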